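\documentclass[a4paper,12pt]{amsart}

\usepackage{fullpage}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[utf8]{inputenc}
\usepackage{tikz}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Def}[1]{\textbf{#1}}
\renewcommand{\emptyset}{\varnothing}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\n}{\mathbf{n}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Scl}{\mathcal{S}_{\mathsf{lex}}}
\newcommand{\east}[1]{\mathbf{E}(#1)}
\newcommand{\paths}[1]{\mathcal{L}[#1]}
\newcommand{\stat}{\operatorname{st}}

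\title[Standard complexes and intervals]{Standard complexes of lattice path
matroids\\ and intervals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
    Engstr\"om, Sanyal, and Stump described the lexicographic standard complex
    of a lattice path matroid, and its canonical bijection with the bases, in
    terms of marking paths. We give a short and self-contained proof of their
    theorem. Among the truncations of the matroid to paths of a given length,
    those whose standard complex contains a given set form an interval. The
    marking path is the trace of its right endpoint. The same intervals
    describe the faces of the complex by linear inequalities.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The bases of a matroid $M$, viewed as $0/1$-vectors, form a finite point
configuration. The standard monomials of its vanishing ideal are squarefree,
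so they are the faces of a simplicial complex. Engstr\"om, Sanyal, and
Stump~\cite{ESS} call it the \Def{standard complex} of $M$. For the
lexicographic order with $x_1 \succ x_2 \succ \cdots$ it is denoted by
$\Scl(M)$, and it can be computed by deleting and contracting the largest
element. All groundsets below are finite subsets of $\N$, and $\B(M)$ is the
set of bases of $M$.

\begin{theorem}[{\cite[Thm.~1.1]{ESS}}]\label{thm:lex}
    Let $m$ be the largest element of a matroid $M$. If $m$ is a loop or a
    coloop, then $\Scl(M) = \Scl(M \backslash m) = \Scl(M/m)$. In all other
    cases,
    \[
        \Scl(M) \ = \ \Scl(M \backslash m) \ \cup \ \Scl(M/m) \ \cup \
        \{ \sigma \cup m : \sigma \in \Scl(M \backslash m) \cap \Scl(M/m) \}
        \, .
    \]
\end{theorem}

This recurrence singles out a way of matching bases with faces.

\begin{corollary}[{\cite[Cor.~1.2]{ESS}}]\label{cor:bijection}
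    There is exactly one way to assign to every matroid $M$ a bijection
    $\Lambda_M : \B(M) \to \Scl(M)$ so that all bases $B$ satisfy
    $\Lambda_M(B) \subseteq B$ and, for the largest element $m$ of $M$,
    \[
        \Lambda_M(B) = \Lambda_{M \backslash m}(B) \ \text{ if } m \notin B,
        \qquad
        \Lambda_M(B) \setminus m = \Lambda_{M/m}(B \setminus m)
        \ \text{ if } m \in B \, .
    \]
\end{corollary}

The main theorem of~\cite{ESS} determines $\Lambda_M$ for the lattice path
matroids $M[U,L]$ of Bonin, de Mier, and Noy~\cite{BMN}. Their bases are the
sets $\east{C}$ of east steps of the paths $C \in \paths{U,L}$ that run
between an upper boundary $U$ and a lower boundary $L$. An auxiliary path
marks some of the east steps of $C$, and $\stat_L(C)$ is the set of the
others; the definition is recalled in Section~\ref{sec:statistic}.

\begin{theorem}[{\cite[Thm.~4.8]{ESS}}]\label{thm:main}
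    Let $U$ and $L$ be lattice paths with common endpoints such that $U$ is
    weakly above $L$. Then
    \[
        \Lambda_{M[U,L]}(\east{C}) \ = \ \stat_L(C)
        \qquad \text{for all } C \in \paths{U,L} \, .
    \]
    Consequently, $\Scl(M[U,L]) = \{ \stat_L(C) : C \in \paths{U,L} \}$.
\end{theorem}

The proof in~\cite{ESS} starts from the statistic and verifies the recurrence,
first for the trivial lower boundary and then in general. To this end, marking
paths are extended to paths with different endpoints. A bijection is built
that moves the endpoint of a path and preserves the statistic, and this
bijection is used to classify the paths with a prescribed statistic.

We go in the opposite direction and solve the recurrence. Fix a set $J$, stop
all paths after $i$ steps, and group them by their endpoint. Consider the
endpoints whose group has $J \cap [i]$ in its standard complex. When $i$
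increases by one, the recurrence replaces this set of endpoints by its union
or its intersection with a translate by one, and cuts the result off at the
boundaries. So the set is always an interval (Lemma~\ref{lem:interval}). For
$J = \Lambda_{M[U,L]}(\east{C})$, its right end traces the marking path
of~$C$. No path is ever modified, and all lower boundaries are treated at
once. The argument also shows why $U$ does not enter the statistic: it only
moves the left end of the interval.

The recurrence behind Theorem~\ref{thm:lex} holds for all set families and is
due to Anstee, R\'onyai, and Sali~\cite[proof of Thm.~4.3]{ARS};
see~\cite{FRR} for arbitrary finite point sets. Recursive bijections between
points and lexicographic standard monomials go back to Cerlienco and
Mureddu~\cite{CM}, and the one we use is that of~\cite[Sect.~3]{ESS}. The idea
of following a set of cardinalities through unions and intersections with its
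translates comes from work of Felszeghy, Heged\H{u}s, R\'ath, and
R\'onyai~\cite{FRR,FHR} on families defined by the sizes of their members. A
range of admissible endpoints also appears in~\cite[Prop.~4.17]{ESS}, where it
is deduced from the bijection on paths. What we add is that the interval can
be read off directly from the recurrence, also in the presence of boundaries,
and that the marking path is its right end.

None of these results is assumed. In Section~\ref{sec:lex} we prove
Theorem~\ref{thm:lex} and Corollary~\ref{cor:bijection} by a few lines of
linear algebra. Section~\ref{sec:lattices} contains the proof of
Theorem~\ref{thm:main} and, as a by-product, inequalities for the faces of
$\Scl(M[U,L])$ (Corollary~\ref{cor:faces}).

\section{Set families, lex order, and bijections}\label{sec:lex}

Let $E \subset \N$ be finite and let $\F$ be a family of subsets of $E$. We
evaluate polynomials in the variables $x_i$, $i \in E$, at the characteristic
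vectors of the members of $\F$, and thus regard them as elements of $\R^\F$.
In the \Def{lexicographic order}, $\x^\alpha \prec \x^\beta$ if
$\alpha_i < \beta_i$ at the smallest index $i$ where $\alpha$ and $\beta$
differ. A monomial is \Def{standard} if it does not lead any polynomial
vanishing on $\F$. Equivalently, it is not a linear combination of smaller
monomials in $\R^\F$. Every monomial agrees on $\F$ with its squarefree part,
which is no larger, so only the monomials $\x^\tau = \prod_{i \in \tau} x_i$
matter. The standard complex is therefore
\[
    \Scl(\F) \ = \ \big\{ \tau \subseteq E \ : \ \x^\tau \notin
    \operatorname{span}( \x^\rho : \x^\rho \prec \x^\tau )
    \text{ in } \R^\F \big\} \, ,
\]
and $\Scl(M) = \Scl(\B(M))$. Note that $\Scl(\emptyset) = \emptyset$ and
$\Scl(\{\emptyset\}) = \{\emptyset\}$.

For $E \neq \emptyset$ and $m = \max E$, we split $\F$ into two families on
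$E \setminus m$,
\[
    \F^0 \ := \ \{ B : B \in \F,\ m \notin B \}
    \qquad \text{and} \qquad
    \F^1 \ := \ \{ B \setminus m : B \in \F,\ m \in B \} \, .
\]

\begin{lemma}\label{lem:lex}
    For every $\sigma \subseteq E \setminus m$,
    \begin{align*}
        \sigma \in \Scl(\F) \quad &\Longleftrightarrow \quad
            \sigma \in \Scl(\F^0) \cup \Scl(\F^1) \, , \\
        \sigma \cup m \in \Scl(\F) \quad &\Longleftrightarrow \quad
            \sigma \in \Scl(\F^0) \cap \Scl(\F^1) \, .
    \end{align*}
\end{lemma}

\begin{proof}
    Write $\R^\F = \R^{\F^0} \oplus \R^{\F^1}$. The squarefree monomials
    smaller than $\x^\sigma$ are $\x^\rho = (\x^\rho,\x^\rho)$ and
    $\x^\rho x_m = (0,\x^\rho)$ for the sets $\rho \subseteq E \setminus m$
    with $\x^\rho \prec \x^\sigma$. They span $W^0 \oplus W^1$, where $W^a$ is
    the span of these $\x^\rho$ in $\R^{\F^a}$. Let $p_a$ be the class of
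    $\x^\sigma$ in $\R^{\F^a}/W^a$, so that $p_a \neq 0$ if and only if
    $\sigma \in \Scl(\F^a)$.

    Modulo $W^0 \oplus W^1$, the monomial $\x^\sigma$ is $(p_0,p_1)$ and the
    next squarefree monomial, $\x^\sigma x_m$, is $(0,p_1)$. The first vector
    is nonzero exactly if $p_0$ or $p_1$ is nonzero. The second is not a
    multiple of the first exactly if both are nonzero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lex}]
    Apply Lemma~\ref{lem:lex} to $\F = \B(M)$. If $m$ is a loop or a coloop,
    then one of $\F^0,\F^1$ is empty and the other is
    $\B(M \backslash m) = \B(M/m)$. Otherwise, $\F^0 = \B(M \backslash m)$ and
    $\F^1 = \B(M/m)$.
\end{proof}

We define a map $\Lambda_\F$ on $\F$ by recursion. For $E = \emptyset$ it is
the identity. For $E \neq \emptyset$ and $B \in \F$, let $a = |B \cap \{m\}|$
and $\sigma = \Lambda_{\F^a}(B \setminus m)$, and put
\begin{equation}\label{eq:Lambda}
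    \Lambda_\F(B) \ := \
    \begin{cases}
        \sigma \cup m & \text{if } m \in B \text{ and } \sigma \in \Scl(\F^0), \\
        \sigma        & \text{otherwise.}
    \end{cases}
\end{equation}
By induction, $\Lambda_\F$ is a bijection $\F \to \Scl(\F)$ with
$\Lambda_\F(B) \subseteq B$. Indeed, the sets avoiding $m$ are sent
bijectively to $\Scl(\F^0)$. The sets containing $m$ are sent bijectively to
the faces $\sigma \in \Scl(\F^1) \setminus \Scl(\F^0)$ and the sets
$\sigma \cup m$ with $\sigma \in \Scl(\F^1) \cap \Scl(\F^0)$. By
Lemma~\ref{lem:lex}, this lists every face of $\Scl(\F)$ once.

\begin{proof}[Proof of Corollary~\ref{cor:bijection}]
    The maps $\Lambda_M := \Lambda_{\B(M)}$ have the required properties. For
    uniqueness, use induction on the groundset and let $\F = \B(M)$. The
    conditions fix the images of the bases avoiding $m$, and these images
    exhaust $\Scl(\F^0)$. For a basis containing $m$, they leave the choice
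    between $\sigma$ and $\sigma \cup m$. If $\sigma \in \Scl(\F^0)$, then
    $\sigma$ is already taken. If not, then $\sigma \cup m$ is not a face.
    This forces~\eqref{eq:Lambda}.
\end{proof}

\section{Intervals for lattice path matroids}\label{sec:lattices}

We consider \Def{lattice paths} $C = C_1 \cdots C_n$ from $(0,0)$ to $(d,n-d)$
with east steps $\e = (1,0)$ and north steps $\n = (0,1)$. We write
$\east{C} = \{ i : C_i = \e \}$ and denote by $(c_i,y_i)$ the point reached by
$C$ after $i$ steps, so that $c_i = |\east{C} \cap [i]|$. Fix two such paths
$U$ and $L$, and let $u_i$ and $\ell_i$ be the numbers of east steps among
their first $i$ steps. We assume that $U$ is \Def{weakly above} $L$, that is,
$u_i \le \ell_i$ for all $i$, and set
\[
    \paths{U,L} \ := \ \{ C \ : \ u_i \le c_i \le \ell_i
    \text{ for } i = 0,\dots,n \} \, .
\]
The \Def{lattice path matroid} $M[U,L]$ has groundset $[n]$ and bases
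$\east{C}$ for $C \in \paths{U,L}$; see~\cite{BMN}. Throughout, $[a,b]$
denotes an interval of integers, which is empty if $a > b$.

\subsection{The statistic}\label{sec:statistic}

The following notions are those of~\cite[Sect.~4.2]{ESS}. For
$C \in \paths{U,L}$, the \Def{demarcation path} is the polygonal line through
the points $(\ell_i,y_i)$, $i = 0,\dots,n$. The \Def{marking path} runs from
$(0,0)$ to $(d,n-d)$ according to the following rule. At every point it tries
the diagonal step $(1,1)$. If this step would pass above $C$, it is replaced
by an east step. If it would pass below (that is, to the right of) the
demarcation path, it is replaced by a north step.

\begin{definition}
    An east step of $C$ is \Def{marked} if, as a segment in the plane, it is
    also a step of the marking path. The statistic
    $\stat_L(C) \subseteq \east{C}$ is the set of indices of the unmarked east
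    steps.
\end{definition}

\begin{example}\label{ex:running}
    Let $L = \e\n\e\e\n\n$ and $C = \n\n\e\e\n\e$. The marking path visits
    $(0,0)$, $(1,1)$, $(1,2)$, $(2,2)$, $(3,3)$; see Figure~\ref{fig:running}.
    It marks only the step $C_4$, so $\stat_L(C) = \{3,6\}$.
\end{example}

\begin{figure}[ht]
    \centering
    \begin{tikzpicture}[scale=1.1]
        \draw[dotted] (0,0) grid (3,3);
        \draw[line width=4, gray!40] (0,0) -- (1,0) -- (1,1) -- (3,1) -- (3,3);
        \draw[line width=4] (0,0) -- (0,2) -- (2,2) -- (2,3) -- (3,3);
        \draw[line width=2, red] (0,0) -- (1,1) -- (1,2) -- (2,2) -- (3,3);
        \draw[line width=1.5, blue, dotted]
            (0,0) -- (1,1) -- (1,2) -- (3,2) -- (3,3);
        \node at (0.5,2.3) {$3$};
        \node at (2.5,3.3) {$6$};
    \end{tikzpicture}
    \caption{The paths of Example~\ref{ex:running}: $C$ (black), $L$ (gray),
    the demarcation path (dotted blue), and the marking path (red).}
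    \label{fig:running}
\end{figure}

\subsection{Proof of the main theorem}

For $0 \le i \le n$ and $k \in \Z$, the paths that stay between the boundaries
and end at $(k,i-k)$ give the family
\[
    \B_{i,k} \ := \ \big\{ B \subseteq [i] \ : \ |B| = k \text{ and }
    u_j \le |B \cap [j]| \le \ell_j \text{ for } j = 0,\dots,i \big\}
\]
on the groundset $[i]$. In particular, $\B_{n,d} = \B(M[U,L])$. The family
$\B_{i,k}$ is empty for $k \notin [u_i,\ell_i]$. For $i \ge 1$ and
$k \in [u_i,\ell_i]$, removing the last step gives
\begin{equation}\label{eq:split}
    \B_{i,k}^0 \ = \ \B_{i-1,k}
    \qquad \text{and} \qquad
    \B_{i,k}^1 \ = \ \B_{i-1,k-1} \, .
\end{equation}
Given $J \subseteq [n]$, we record the endpoints at which it restricts to a
face:
\[
    D_i \ := \ \{ k \in \Z \ : \ J \cap [i] \in \Scl(\B_{i,k}) \}
    \ \subseteq \ [u_i,\ell_i] \, .
\]

\begin{lemma}\label{lem:interval}
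    Every $D_i$ is an interval. More precisely, $D_0 = \{0\}$, and $D_i$ is
    empty if $D_{i-1}$ is. If $D_{i-1} = [a,b] \neq \emptyset$, then
    \[
        D_i \ = \ [u_i,\ell_i] \ \cap \
        \begin{cases}
            [a+1,b] & \text{if } i \in J, \\
            [a,b+1] & \text{if } i \notin J.
        \end{cases}
    \]
\end{lemma}

\begin{proof}
    We have $D_0 = \{0\}$ because $\B_{0,0} = \{\emptyset\}$. Let $i \ge 1$
    and $k \in [u_i,\ell_i]$, and apply Lemma~\ref{lem:lex}
    to~\eqref{eq:split}. For $i \in J$, it says that $k \in D_i$ if and only
    if both $k$ and $k-1$ lie in $D_{i-1}$. For $i \notin J$, it says that
    $k \in D_i$ if and only if at least one of them does.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
    Let $C \in \paths{U,L}$ and $J = \Lambda_{M[U,L]}(\east{C})$.
    By~\eqref{eq:Lambda}, \eqref{eq:split}, and descending induction on $i$,
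    the set $J \cap [i]$ is the image of $\east{C} \cap [i]$ under the
    bijection for $\B_{i,c_i}$. Hence $c_i \in D_i$, and $b_i := \max D_i$
    satisfies $c_i \le b_i \le \ell_i$.

    Again by~\eqref{eq:Lambda}, we have $i \in J$ if and only if $C_i = \e$
    and $J \cap [i-1] \in \Scl(\B_{i-1,c_i})$. For an east step, the last
    condition reads $c_{i-1} + 1 \in D_{i-1}$. Since $D_{i-1}$ is an interval
    containing $c_{i-1}$, we obtain
    \begin{equation}\label{eq:rule}
        i \in J \quad \Longleftrightarrow \quad
        C_i = \e \ \text{ and } \ c_{i-1} < b_{i-1} \, .
    \end{equation}
    Moreover, Lemma~\ref{lem:interval} and $b_{i-1} \le \ell_{i-1} \le \ell_i$
    give
    \begin{equation}\label{eq:right}
        b_0 = 0, \qquad
        b_i \ = \
        \begin{cases}
            b_{i-1}                 & \text{if } i \in J, \\
            \min(b_{i-1}+1, \ell_i) & \text{if } i \notin J.
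        \end{cases}
    \end{equation}

    We claim that the points $P_i = (b_i,y_i)$ trace the marking path. We have
    $P_0 = (0,0)$ and, as $c_n = \ell_n = d$, also $P_n = (d,n-d)$. Suppose
    that the marking path has reached $P_{i-1}$.
    \begin{enumerate}
        \item If $C_i = \e$ and $i \in J$, then $P_i = P_{i-1}$.

        \item If $C_i = \e$ and $i \notin J$, then $b_{i-1} = c_{i-1}$
        by~\eqref{eq:rule}, and so $b_i = c_i$ by~\eqref{eq:right}. Thus the
        segment from $P_{i-1}$ to $P_i$ is the step $C_i$. The diagonal would
        pass above it, so the marking path goes east to $P_i$.

        \item If $C_i = \n$, then $i \notin J$. Between the heights $y_{i-1}$
        and $y_i$, the path $C$ runs along the vertical line $x = c_{i-1}$,
        and the demarcation path runs straight from $x = \ell_{i-1}$ to
        $x = \ell_i$. As $c_{i-1} \le b_{i-1} \le \ell_{i-1}$, the diagonal
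        from $P_{i-1}$ does not pass above $C$, and it passes below the
        demarcation path only if $b_{i-1} = \ell_i$. So the marking path goes
        north if $b_{i-1} = \ell_i$ and diagonally otherwise.
        By~\eqref{eq:right}, it arrives at $P_i$.
    \end{enumerate}
    This proves the claim. The east steps of the marking path are exactly the
    steps $C_i$ in case~(2), and therefore $\stat_L(C) = J$. The description
    of $\Scl(M[U,L])$ follows because $\Lambda_{M[U,L]}$ is onto.
\end{proof}

\begin{example}
    For the paths of Example~\ref{ex:running}, $U = \n\n\n\e\e\e$, and
    $J = \{3,6\}$, we find
    \[
        \begin{array}{c|ccccccc}
            i   & 0     & 1     & 2     & 3     & 4     & 5     & 6 \\ \hline
            C_i &       & \n    & \n    & \e    & \e    & \n    & \e \\
            D_i & [0,0] & [0,1] & [0,1] & [1,1] & [1,2] & [2,3] & [3,3] \\
            P_i & (0,0) & (1,1) & (1,2) & (1,2) & (2,2) & (3,3) & (3,3)
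        \end{array}
    \]
\end{example}

\begin{remark}
    The rules~\eqref{eq:rule} and~\eqref{eq:right} compute $J$ in one scan of
    $C$ and do not involve $U$, which recovers~\cite[Cor.~4.9]{ESS}. For the
    trivial lower boundary $\ell_i = \min(i,d)$, they give
    $b_i = \min(i - |J \cap [i]|, d)$. An east step is then unmarked precisely
    if it is preceded by more north steps than unmarked east steps. This is
    the simple version of the theorem~\cite[Thm.~4.4]{ESS}.
\end{remark}

\subsection{Inequalities for the faces}

For trivial boundaries, the faces are the sets $J$ with
$|J| \le \min(d,n-d)$ and $2\,|J \cap [i]| \le i$ for all $i$;
see~\cite{ARS}. It is noted in~\cite{ESS} that a counterpart of these
conditions for a general lower boundary is missing. Following both ends of the
intervals provides one.

\begin{corollary}\label{cor:faces}
    A set $J \subseteq [n]$ is a face of $\Scl(M[U,L])$ if and only if
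    \[
        |J \cap [s+1,i]| \ + \ |J \cap [t+1,i]| \ \le \ \ell_t - u_s + i - t
        \qquad \text{for all } i \in [0,n] \text{ and } s,t \in [0,i] \, .
    \]
\end{corollary}

\begin{proof}
    Put
    \[
        a_i \ = \ \max_{0 \le s \le i} \big( u_s + |J \cap [s+1,i]| \big)
        \qquad \text{and} \qquad
        b_i \ = \ \min_{0 \le t \le i} \big( \ell_t + |[t+1,i] \setminus J| \big)
        \, .
    \]
    By Lemma~\ref{lem:interval} and induction, $D_i = [a_i,b_i]$ up to and
    including the first $i$ with $a_i > b_i$, if there is one, and $D_i$ is
    empty from then on. Since $u_n = \ell_n = d$, the set $J$ is a face if and
    only if $D_n \neq \emptyset$. This happens if and only if $a_i \le b_i$
    for all $i$, which is the stated system.
\end{proof}

\end{document}
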